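\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\genus}{\operatorname{genus}}

\begin{document}

\title{Grouplike correspondences in ACFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medvedev characterized the grouplike equations $\sigma(x)=f(x)$ in ACFA, for $f$ a rational function on a curve, and showed that the characterization is uniform and definable. We extend the characterization and its uniformity to prime finite-to-finite correspondences on varieties of any dimension, in any characteristic. The grouplike ones are exactly the finite covers of quotients of modular group correspondences by finite groups of affine maps. For rational maps the cover can be removed in characteristic zero, and in every characteristic for minimal types and maps of degree at least two. It cannot always be removed. For prime correspondences on curves in characteristic zero we prove uniform degree bounds, which make all three cases of the Zilber trichotomy definable in families. This fails in every positive characteristic.
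\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its history.}

Chatzidakis, Hrushovski and Peterzil \cite{CH,CHP} proved that a minimal type in an existentially closed difference field is fieldlike, grouplike or trivial. Their theorem ties a grouplike type to a group through a finite-to-finite relation of unknown degree. It does not say which equations are grouplike, nor how the answer varies with the coefficients.

Medvedev \cite[Theorem 6]{Med} answered both questions for $\sigma(x)=f(x)$, where $f:A\to A^\sigma$ is a rational function on a curve. Her theorem has three parts. If one non-algebraic type of the equation is grouplike, all are. This happens exactly when $f$ has degree at least two and is a finite quotient of an isogeny of one-dimensional groups. Finally, this is a first-order condition on $(A,f)$. The theorem is a starting point for the work of Medvedev and Scanlon \cite{MS} on polynomial dynamics. In \cite[\S1.1]{Med} she raises the problem of removing the hypotheses that $A$ is a curve and that $f$ is single-valued. In \cite[\S3.1]{Med} she asks for uniformity for a correspondence $B\subset A\times A^\sigma$ whose difference ideal is prime.

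The closest later work that we know is by Chatzidakis and Hrushovski. They showed that modularity depends only on the quantifier-free type \cite{descent}, and that finite equivariant covers of modular dynamics on semiabelian varieties come from isogenies \cite{semiab}. We use both papers. Our task is to start from an arbitrary equation, produce a map to a quotient of a group, and bound its degree.

Call $(A,B)$ \emph{prime} if the solutions of $(x,\sigma(x))\in B$ that are generic in $A$ all have the same quantifier-free type. This holds if the difference ideal is prime. It also holds if the degrees $d$ and $e$ of the two projections of $B$ are coprime, so it holds for all rational maps. Every type of finite rank has a prolongation that is generic in a prime correspondence. We prove the following.

\begin{itemize}
\item In every dimension and characteristic, if one generic type of a prime correspondence is grouplike, then all are. This happens exactly when it is a finite cover of a modular \emph{Latt\`es correspondence}, the quotient of a group correspondence by a finite group of affine maps (Theorem \ref{main}).
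\item If $d$ and $e$ are coprime, the cover can be taken birational in characteristic zero, and in any characteristic for minimal types with $de>1$ (Theorem \ref{birational}). Medvedev's theorem is the case $\dim A=d=1$; see Corollary \ref{coprimecurves}. In characteristic $p$ there is a minimal grouplike bijection of a surface that is not Latt\`es (Example \ref{henon}).
\item For prime correspondences on curves in characteristic zero, each case of the trichotomy is definable in families (Theorem \ref{definable}). In characteristic $p$, being grouplike is not (Example \ref{notdef}).
\end{itemize}

Uniformity fails without primality (Example \ref{notprime}). We do not settle definability in characteristic zero for correspondences that are not prime, or in dimension greater than one.

\subsection{What we need from ACFA.}

We work in a saturated model $(\UU,\sigma)$ of ACFA, over a small elementary submodel $K$. We enlarge $K$ when convenient, replacing types by non-forking extensions. We write $a_j:=\sigma^j(a)$, and $\Phi$ for the Frobenius map (the identity in characteristic zero).

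\textbf{All fields are perfect unless called ordinary: $K(a)$ is the perfect hull of the field generated by $a$.} Accordingly, as in \cite{Med}, rational maps may involve $\Phi^{-1}$, and the degree of a map is the size of its generic fiber. A \emph{function field} is a field $K(b)$ with $b$ a finite tuple. A field $M$ is \emph{$\sigma$-stable} if $\sigma(M)=M$. We put $K\langle a\rangle:=K(a_j:j\in\ZZ)$. The \emph{locus} of a tuple is its Zariski locus over $K$.

\begin{deff}
A \emph{correspondence} $(A,B)$ of \emph{degrees} $(d,e)$ consists of irreducible varieties $A$ and $B\subset A\times A^\sigma$ of the same positive dimension, such that $B$ projects dominantly to $A$ with degree $d$ and to $A^\sigma$ with degree $e$. Put $(A,B)^\sharp:=\{a:(a,\sigma(a))\in B\}$. A point of this set, or its type over $K$, is \emph{very dense} if it is generic in $A$ over $K$.

A \emph{map} $h:(A,B)\to(A',B')$ is a generically finite dominant rational map $A\to A'$ such that $h\times h^\sigma$ sends $B$ to $B'$. A \emph{group correspondence} is a correspondence $(G,F)$ in which $G$ is an algebraic group and $F$ is a subgroup of $G\times G^\sigma$. It is \emph{modular} if $(G,F)^\sharp$ is modular (that is, one-based).
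\end{deff}

\begin{deff}
A non-algebraic type is \emph{grouplike} if it is modular and has a non-forking extension that is interalgebraic with a generic type of a definable group.
\end{deff}

For minimal types this agrees with the definition in \cite{Med}, by the trichotomy theorem. We leave out minimality because it is not uniform in higher dimension (Example \ref{rank}). A minimal type is \emph{fieldlike} if it is non-orthogonal to a fixed field $\sigma^r(x)=\Phi^s(x)$, $r\geq1$.

\begin{fact}\label{modular}
\begin{enumerate}
\item A type is modular if and only if all its extensions are orthogonal to all fixed fields. Modularity is preserved by forming tuples and taking algebraic closure. It is unaffected by non-forking extension, and by passing to the model $(\UU,\sigma^k)$ of ACFA. \textup{(\cite[7.5]{CHP}, \cite[\S1]{semiab})}
\item Modularity of a type over $K$ depends only on its quantifier-free part. \textup{(\cite[\S2]{descent})}
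\item In a modular definable subgroup of an algebraic group, a quantifier-free definable set is a Boolean combination of cosets of quantifier-free definable subgroups. \textup{(\cite[7.6]{CHP})}
\item In a modular definable subgroup of a semiabelian variety, every definable set is a Boolean combination of cosets of definable subgroups. \textup{(\cite{semiab}, main theorem)}
\end{enumerate}
\end{fact}

\begin{fact}\label{groups}
\begin{enumerate}
\item A generic type of a definable group of finite rank is interalgebraic with a very dense type of a group correspondence. The generic types of $(G,F)^\sharp$ are its very dense types. \textup{(\cite[\S3]{Med}, \cite[2.1]{semiab})}
\item If $A$ is a curve and $d=e=1$, then the very dense types of $(A,B)^\sharp$ are fieldlike. \textup{(\cite{CH}; see \cite[\S5]{Med})}
\end{enumerate}
\end{fact}

We also use that every small difference field extension of $K$ embeds in $\UU$ over $K$, and that $(A,B)^\sharp$ always has a point in $K$.

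\subsection{Plan of the paper.}

Section \ref{defs} translates primality into Galois theory and introduces affine equivalence. Section \ref{groupsec} shows that, for a very dense grouplike $a$, the whole absolute Galois group of $K(a)$ respects the affine structure of the group. This gives Theorem \ref{main}. Section \ref{coversec} removes the cover when the degrees are coprime. Section \ref{curvesec} treats definability for curves. It is the only section in which we study ramification.

\section{Definitions and some counting of degrees.}\label{defs}

\textbf{From now on $a$ is a very dense point of a correspondence $(A,B)$ of degrees $(d,e)$, and $\Omega:=K(a)^{\mathrm{alg}}$.} We give $\Aut(\Omega/K)$ the topology of pointwise convergence. The groups $U_j:=\Gal(\Omega/K(a_j))$ are compact and open, and $\sigma U_j\sigma^{-1}=U_{j+1}$. Put
\[U:=U_0,\qquad U_{\geq n}:=\bigcap_{j\geq n}U_j,\qquad U_{\leq n}:=\bigcap_{j\leq n}U_j,\qquad V:=\bigcap_{j\in\ZZ}U_j .\]
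A \emph{path} is a sequence $(x_j)$ with $(x_j,x_{j+1})\in B^{\sigma^j}$. We call $x_{j+1}$ a \emph{successor} of $x_j$, and $x_j$ a \emph{predecessor} of $x_{j+1}$.

\subsection{Prime correspondences.}

The next lemma is standard in the theory of the limit degree. Its last condition is the first half of Willis's notion of tidiness \cite{Wil}, as pointed out in \cite{invariant}. Put $d_n:=[K(a_0,\dots,a_{n+1}):K(a_0,\dots,a_n)]$. This sequence is non-increasing.

\begin{lem}\label{prime}
The following are equivalent.
\begin{enumerate}
\item $(A,B)$ is prime.
\item $d_n=d$ for all $n$; that is, $U$ is transitive on the paths of each length that start at $a$.
\item $K(a_j:j\geq0)$ and $K(a_j:j\leq 0)$ are linearly disjoint over $K(a)$; that is, $U=U_{\geq0}U_{\leq0}$.
\end{enumerate}
These conditions hold if $d$ and $e$ are coprime. In any case, $(a_0,\dots,a_n)$ is very dense in a prime correspondence for large $n$.
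\end{lem}

\begin{proof}
Since $d_{n+k}=[K(a_{-n},\dots,a_{k+1}):K(a_{-n},\dots,a_k)]$, condition (3) says that $d_{n+k}=d_k$ for all $n,k\geq 0$. This is (2). Clearly (2) implies (1).

Suppose $n$ is least with $d_n<d$. Choose a successor $b$ of $a_n$ that is not conjugate to $a_{n+1}$ over $K(a_0,\dots,a_n)$. Since $d_{n-1}=d$, the two are conjugate over $K(a_1,\dots,a_n)$. So $\sigma|_K$ extends to an automorphism $\sigma'$ of $\Omega$ sending $(a_0,\dots,a_n)$ to $(a_1,\dots,a_n,b)$. Embedding $(\Omega,\sigma')$ in $\UU$ gives a second very dense quantifier-free type.

The ratio $[M\sigma(M):M]/[M\sigma(M):\sigma(M)]$ is the same for all finite extensions $M$ of $K(a)$. Hence $d_n$ is the numerator of a fraction equal to $d/e$, and $d_n=d$ if $d$ and $e$ are coprime. The last assertion holds because $d_n$ is eventually constant.
\end{proof}

Put $\delta_k:=[K(a_0,a_k):K(a_0)]$. The following is a variant of the computation of the distant degree in \cite{invariant}. Replacing $\sigma$ by $\sigma^{-1}$ exchanges $d$ and $e$, so the assumption $d\geq e$ is harmless.

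\begin{lem}\label{growth}
Suppose $(A,B)$ is prime and $d\geq e$. Let $k_0$ be the least $k\geq0$ with $\delta_{k+1}=\delta_k$, or $\infty$ if there is none. Then $\delta_{k+1}\geq(1+1/d)\delta_k$ for $0\leq k<k_0$. If $k_0$ is finite, then $d=e$, and the largest $\sigma$-stable subfield of $K(a)$ has index $\delta_{k_0}$.
\end{lem}

\begin{proof}
Let $X_k$ be the set of endpoints of paths of length $k$ from $a$. By Lemma \ref{prime} it is one $U$-orbit, of size $\delta_k$. So all elements of $X_{k+1}$ have the same number $e_k\leq e$ of predecessors in $X_k$, and $\delta_{k+1}e_k=\delta_kd$. This gives the inequality.

For $k=k_0$ we get $e_k=e=d$. Thus $X_k$ is the set of all predecessors of elements of $X_{k+1}$, and the two sets have the same stabilizer in $\Aut(\Omega/K)$. Let $Z\subset K(a)$ be its fixed field. We have $\sigma(X_k)\subset X_{k+1}$, with equality by counting, so $Z$ is $\sigma$-stable. The conjugates of $a_k$ over $Z$ form the set $X_k$, so $[K(a):Z]=[K(a_k):Z]=\delta_k$. Any $\sigma$-stable subfield of $K(a)$ containing $Z$ lies in $K(a_0)\cap K(a_k)$. It therefore has index at least $\delta_k$, and equals $Z$.
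\end{proof}

\begin{cor}\label{fieldlike}
For a prime correspondence on a curve, the following are equivalent: some very dense type is fieldlike; the $\delta_k$, $k\in\ZZ$, are bounded; $(A,B)$ maps to a correspondence of degrees $(1,1)$; all very dense types are fieldlike.
\end{cor}

\begin{proof}
If the type of $a$ is fieldlike, then after enlarging $K$ there is $z\in\Omega\setminus K$ with $\sigma^r(z)=\Phi^s(z)$. The field $M:=K(z_0,\dots,z_{r-1})$ is $\sigma$-stable, so $\delta_k\leq[M(a):K(a)]\,[M(a):M]$. The remaining implications are Lemma \ref{growth} and Fact \ref{groups}(2).
\end{proof}

\subsection{Affine equivalence.}\label{affine}

A \emph{group point} is a generic point $g$ of a connected commutative algebraic group $G$ over $K$ such that $K(g)^{\mathrm{alg}}=\Omega$.

\begin{deff}
Group points $g\in G$ and $g'\in G'$ are \emph{affinely equivalent}, written $g\sim g'$, if the locus of $(g,g')$ is a coset in $G\times G'$. We write $\Omega_g$ for the union of the fields $K(g')$ with $g'\sim g$.
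\end{deff}

The relation is transitive: if $g\sim g'\sim g''$, the locus of $(g,g',g'')$ is a component of a fiber product of cosets, and so is a coset. It is preserved by $\sigma$ and by $\Aut(\Omega/K)$.

If $g\sim g'$, then a translate of $(g,g')$ is again a group point equivalent to $g$, and its group maps to $G$ by an isogeny. Thus $\Omega_g$ is an abelian extension of $K(g)$, whose Galois group acts on each $g'\sim g$ by translations. Dividing by subgroups of the kernels shows that every finite subextension has the form $K(g')$ with $g'\sim g$. Put
\begin{align*}
\Aff&:=\{\tau\in\Aut(\Omega/K):\tau(g)\sim g\},\\
\Tr&:=\{\tau\in\Aut(\Omega/K):\tau(g)-g\in G(K)\}.
\end{align*}

\begin{lem}\label{afftr}
These are open subgroups of $\Aut(\Omega/K)$ that depend only on the class of $g$, and $\Tr$ is normal in $\Aff$. If $\sigma(g)\sim g$, then $\sigma$ normalizes both and $\Omega_g$ is $\sigma$-stable.
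\end{lem}

\begin{proof}
Both groups contain $\Gal(\Omega/K(g))$. Suppose the locus of $(g,g')$ is a coset of $G''$ and $\tau\in\Tr$. Then $(\tau g-g,\tau g'-g')$ is a point of $G''$ above a $K$-point of $G$. Since $G''\to G$ has finite fibers, it is a $K$-point. So $\Tr$ depends only on the class of $g$, and the rest follows.
\end{proof}

\begin{lem}\label{coset}
Let $H$ be a subgroup of an algebraic group, defined by difference equations over $K$. If one generic type of $H$ is modular, then $H$ is modular and the locus of every tuple from $H$ is a coset.
\end{lem}

\begin{proof}
The generic quantifier-free types of $H$ are those of its irreducible components in the $\sigma$-topology \cite[2.1]{semiab}. They are $H(K)$-translates of one another, so all generic types are modular by Fact \ref{modular}(2). Every element is a product of two generics, so $H$ and its powers are modular. By Fact \ref{modular}(3), an irreducible $\sigma$-closed subset of $H^n$ is a coset. Hence so is its Zariski closure.
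\end{proof}

\section{From groups to Latt\`es correspondences.}\label{groupsec}

An \emph{affine automorphism} of a commutative algebraic group is a group automorphism, definable in the language of rings, followed by a translation.

\begin{deff}
Let $(G,F)$ be a prime commutative group correspondence, and let $\Gamma$ be a finite group of affine automorphisms of $G$. Suppose there is an isomorphism $\theta:\Gamma\to\Gamma^\sigma$ with $(\gamma\times\theta(\gamma))(F)=F$ for all $\gamma\in\Gamma$. Let $\pi:G\to G/\Gamma$ be the quotient, and let $F/\Gamma$ be the image of $F$ under $\pi\times\pi^\sigma$. We call $(G/\Gamma,F/\Gamma)$ a \emph{Latt\`es correspondence}. It is \emph{modular} if $(G,F)$ is.
\end{deff}

\subsection{The key proposition.}

\begin{prop}\label{key}
Suppose $(A,B)$ is prime and the type of $a$ is grouplike. After enlarging $K$, there are a modular Latt\`es correspondence $(G/\Gamma,F/\Gamma)$, a very dense $g\in(G,F)^\sharp$, and a finite Galois extension $N$ of $K(a)$, such that $g$ is a group point and
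\begin{enumerate}
\item $\Gal(\Omega/N)=U\cap\Tr$ and $N\cap\Omega_g=K(g)$;
\item $\Gal(N/K(a))$ acts faithfully on $K(g)$, through $\Gamma$, and $\Gamma$ contains no non-trivial translation;
\item $\pi(g)=h(a)$ for a map $h:(A,B)\to(G/\Gamma,F/\Gamma)$ of degree $[N:K(g)]$;
\item $N\sigma(N)$ has degree $d$ over $N$ and degree $e$ over $\sigma(N)$, and $(G,F)$ has degrees $(d/c,e/c)$, where
\[c=[N\sigma(N):N(g_1)]=[N\sigma(N):\sigma(N)(g)].\]
\end{enumerate}
\end{prop}

\begin{proof}
By Fact \ref{groups}(1) we may assume that $a$ is interalgebraic with a very dense point $g$ of a group correspondence $(G,F)$. By Lemma \ref{coset}, $(G,F)$ is modular and the locus of $(g,g^{-1})$ is a coset. So inversion is a homomorphism and $G$ is commutative. Thus $g$ is a group point with $\sigma(g)\sim g$. In Step 4 we will replace $g$ by an equivalent point.

\emph{Step 1: $V\subset\Aff$.} Let $X$ be the finite $V$-orbit of $g$. Since $\sigma$ normalizes $V$, the orbit of $\sigma(g)$ is $\sigma(X)$. The orbit of $(g,\sigma(g))$ is a bipartite graph between $X$ and $\sigma(X)$, contained in $F$. It is regular, because $V$ is transitive on each side and the sides have equal size. By Hall's theorem it has a perfect matching. So there is a permutation $\kappa$ of $X$ with $(x,\sigma(\kappa x))\in F$ for all $x\in X$.

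Let $k$ be the order of $\kappa$. For $x\in X$, the sequence
\[x,\ \sigma(\kappa x),\ \sigma^2(\kappa^2x),\ \dots,\ \sigma^k(x)\]
is a path for $F$. Hence $X\subset H:=\{x:(x,\sigma^k(x))\in F^{(k)}\}$, where the algebraic group $F^{(k)}$ is the composite of $F,\dots,F^{\sigma^{k-1}}$. In $(\UU,\sigma^k)$, the point $g$ is generic in $H$, and its type is modular by Fact \ref{modular}(1). Lemma \ref{coset}, applied in that model, gives $x\sim g$ for all $x\in X$.

\emph{Step 2: $U\subset\Aff$.} Since $\Aff$ is open and contains $V$, by compactness it contains $U_{-n}\cap\dots\cap U_n$ for some $n$. Conjugating by $\sigma^{\pm n}$ shows that it contains $U_{\geq0}$ and $U_{\leq0}$. Their product is $U$, by Lemma \ref{prime}.

\emph{Step 3: $U=V\cdot(U\cap\Tr)$.} The compact groups $U_{\geq-n}$, $n\geq 0$, have finite images in the discrete group $\Aff/\Tr$. These images decrease with $n$. They have the same order, since the groups are conjugate under powers of $\sigma$. So the images coincide, and by compactness they equal the image of $V$. The same holds for $U_{\leq0}$, and hence for $U=U_{\geq0}U_{\leq0}$.

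\emph{Step 4: the group $\Gamma$.} Let $N$ be the fixed field of the open normal subgroup $U\cap\Tr$ of $U$. This subgroup translates $g$ by a finite subgroup of $G(K)$, and the image of $g$ in the quotient is rational over $N$. By \S\ref{affine}, $N\cap\Omega_g$ is then generated by a point equivalent to $g$. Rename this point $g$ and its group $G$. The locus $F$ of $(g,\sigma(g))$ is a coset. Subtracting from $g$ a $K$-point of $(G,F)^\sharp$, we make it a subgroup. The new $(G,F)$ is modular by Lemma \ref{coset}, and (1) holds.

Each $\tau\in U$ preserves $N\cap\Omega_g=K(g)$, and $\tau(g)\sim g$. So $\tau(g)=\gamma_\tau(g)$ for an affine automorphism $\gamma_\tau$. If $\gamma_\tau$ is a translation, then $\tau\in\Tr$ and $\tau$ fixes $N$. Let $\Gamma$ be the group of all $\gamma_\tau$. This gives (2). Then $K(\pi(g))=K(g)\cap K(a)$, which gives the map $h$ and its degree.

\emph{Step 5: the quotient is Latt\`es.} For $\tau\in V$ put $\tau':=\sigma^{-1}\tau\sigma\in V$. Then
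\[\tau(g,\sigma(g))=(\gamma_\tau(g),\gamma_{\tau'}^\sigma(\sigma(g))),\]
so $\gamma_\tau\times\gamma_{\tau'}^\sigma$ preserves $F$. By Step 3 and Lemma \ref{afftr}, $\gamma_\tau\mapsto\gamma_{\tau'}^\sigma$ is a well-defined isomorphism $\Gamma\to\Gamma^\sigma$.

Write $u\in U\cap\Tr$ as $u_+u_-$ with $u_+\in U_{\geq0}$ and $u_-\in U_{\leq0}$. By Step 3, we may move an element of $V$ from one factor to the other so that both lie in $\Tr$. Since $U_j\cap\Tr$ fixes $g_j$, the factor $u_+$ fixes $g_j$ for $j\geq0$, and $u_-$ fixes $g_j$ for $j\leq0$. By (1), $U\cap\Tr$ maps onto $\Gal(\Omega_g/K(g))$. So $(G,F)$ satisfies Lemma \ref{prime}(3) and is prime.

\emph{Step 6: degrees.} By Step 3, $[U\cap\Tr:U\cap U_1\cap\Tr]=[U:U\cap U_1]=d$, and likewise for $e$. By (1), the degrees of $(G,F)$ are $[N(g_1):N]$ and $[\sigma(N)(g):\sigma(N)]$. Also by (1), both expressions for $c$ equal $[N\sigma(N):K(g,g_1)]/[N:K(g)]$.
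\end{proof}

\subsection{The characterization.}

\begin{thm}\label{main}
Let $(A,B)$ be a prime correspondence, of any dimension and in any characteristic. The following are equivalent.
\begin{enumerate}
\item Some very dense type in $(A,B)^\sharp$ is grouplike.
\item Every very dense type in $(A,B)^\sharp$ is grouplike.
\item There is a map $h$, defined over $\UU$, from $(A,B)$ to a modular Latt\`es correspondence:
\[\begin{CD}
A @<<< B @>>> A^\sigma\\
@VV{h}V @VVV @VV{h^\sigma}V\\
G/\Gamma @<<< F/\Gamma @>>> (G/\Gamma)^\sigma
\end{CD}\]
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1), and Proposition \ref{key} shows that (1) implies (3). Assume (3), with everything defined over $K$. Let $a$ be very dense, and choose $x\in G$ with $\pi(x)=h(a)$.

The point $(x,\sigma(x))$ is generic in $(\gamma\times\gamma')(F)$ for some $\gamma\in\Gamma$ and $\gamma'\in\Gamma^\sigma$. This is a coset, so a translate of $x$ by a $K$-point is very dense in a group correspondence. Hence $a$ is interalgebraic with a generic of a definable group. This paragraph used neither primality nor modularity.

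Using $\theta$, choose inductively $y_j\in\Gamma^{\sigma^j}\cdot\sigma^j(x)$ so that $y_0=x,y_1,y_2,\dots$ is a path for $F$. Let $g$ be very dense in $(G,F)^\sharp$. Since $(G,F)$ is prime, a $K$-isomorphism of fields sends each $y_j$ to $g_j$. Therefore $h(a)$ and $\pi(g)$ have the same quantifier-free type. By Fact \ref{modular}(2), the type of $a$ is modular.
\end{proof}

By the last assertion of Lemma \ref{prime}, the theorem applies to a prolongation of every grouplike type. The next two examples, in characteristic zero, explain its form.

\begin{example}\label{notprime}
Let $r(x)=x(1-x)$, and let $B\subset\mathbb{A}^2$ be the curve parametrized by $(r(x),r(x^2))$. Then $(\mathbb{A}^1,B)^\sharp$ contains $r(x)$ whenever $\sigma(x)=x^2$ or $\sigma(x)=1-x^2$. The first equation is grouplike. The second is trivial by \cite[Theorem 6]{Med}, since $1-x^2$ has a periodic critical point that lies in no finite totally invariant set. So primality is needed.
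\end{example}

\begin{example}\label{rank}
Let $G=\gm^2$, let $\Gamma$ be generated by $\gamma(x,y)=(y,x^{-1})$, and let $F$ be the graph of squaring. The quotient is the graph of a rational map. Generic solutions of $\sigma(v)=v^2$ give very dense types of rank $2$ in it. Those of $\sigma(v)=\gamma(v)^2$ give very dense types of rank $1$, by Lemma \ref{coset}, since $\gamma$ preserves no one-dimensional subtorus.
\end{example}

\section{Removing the cover.}\label{coversec}

In general $h$ cannot be birational. In characteristic zero, take $\sigma(g)=g^2$ and $a^2=g-1$. The resulting correspondence is prime and grouplike, of degrees $(2,4)$. The fields $K(a_0,\dots,a_n)$ have unbounded genus, whereas for a Latt\`es correspondence on a curve they have genus at most one. We therefore turn to coprime degrees.

\subsection{Two ways to recognize an isogeny.}

The first lemma is essentially the description of finite covers in \cite{semiab}. We derive the form that we need from Fact \ref{modular}(4).

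\begin{lem}\label{semiabcover}
Let $g$ be very dense in a modular group correspondence $(G,F)$ with $G$ semiabelian. Then every finite $\sigma$-stable extension of $M:=K\langle g\rangle$ lies in $\Omega_g$.
\end{lem}

\begin{proof}
We may assume that the extension $M'=M(\alpha)$ is Galois. Replacing $\sigma$ by a power $\sigma^\ell$, and $g$ by a translate of $(g_0,\dots,g_{\ell-1})$, we may assume that $\sigma$ commutes with $\Gal(M'/M)$.

Let $H:=(G,F)^\sharp$. Let $X$ be the set of $x\in H$ for which some $(x,y)$ satisfies all difference equations over $K$ satisfied by $(g,\alpha)$. It is definable, since the $\sigma$-topology is Noetherian. So it is a Boolean combination of cosets, which we may take over the model $K$. Generic points avoid those of infinite index. Hence, for some $n\geq1$, $X$ contains every very dense point of $g+nH$.

Choose $b\in G(\Omega_g)$ with $nb=g$, and let $\tau\in\Gal(\Omega/\Omega_g)$. Embed $(\Omega,\sigma\tau)$ in $\UU$ over $K$, and let $b'$ and $g'$ be the images of $b$ and $g$. The pairs $(b,\sigma(b))$ and $(b',\sigma(b'))$ have the same locus, a coset of $F$. So $b'-b\in H$, and therefore $g'\in X$.

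Now $g'$ has the quantifier-free type of $g$, and $\alpha$ is algebraic over $M$. So a witness for $g'\in X$ gives an embedding of $(M',\sigma)$ in $(\Omega,\sigma\tau)$ over $M$. This is an element $\rho\in\Gal(M'/M)$ with $\rho\sigma=\sigma\tau\rho$. As $\rho$ commutes with $\sigma$, it follows that $\tau$ fixes $M'$.
\end{proof}

\begin{lem}\label{lifts}
Let $g\in G$ be a group point and $N$ a finite extension of $K(g)$. Suppose that, for a Zariski dense set of $t\in G(K)$, the $K$-automorphism $g\mapsto g+t$ of $K(g)$ extends to an automorphism of $N$. Then $N\subset\Omega_g$.
\end{lem}

\begin{proof}
Let $\rho:C\to G$ be the finite separable cover, with $C$ a normal variety, that corresponds to $N$. Let $\tilde G$ be the group of automorphisms of $C$ that lie over translations. Their graphs are irreducible components of the varieties $\{(x,y):\rho(y)=\rho(x)+t\}$. So $\tilde G$ and its action are definable in the language of rings, and $\tilde G$ is definably an algebraic group.

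The homomorphism $\tilde G\to G$ has finite kernel and dense image, so it is onto. The identity component $\tilde G^0$ is commutative, as its commutator subgroup is connected and finite. All its orbits have dimension $\dim C$, so it acts transitively on $C$. A faithful transitive action of a commutative group is simply transitive. A $K$-point of $C$ thus identifies $C$ with $\tilde G^0$, and $\rho$ with an isogeny followed by a translation.
\end{proof}

\subsection{Coprime degrees.}

\begin{thm}\label{birational}
Let $(A,B)$ have coprime degrees $(d,e)$; for example, let $B$ be the graph of a dominant rational map. Suppose some very dense type $q$ is grouplike. Then $(A,B)$ is birational to a modular Latt\`es correspondence in each of these cases:
\begin{enumerate}
\item the characteristic is zero, or more generally the group $G$ of Proposition \ref{key} is semiabelian;
\item $q$ is minimal and $de>1$.
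\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{prime} we can apply Proposition \ref{key} to a realization $a$ of $q$. It is enough to show that $N\subset\Omega_g$, for then $N=K(g)$ and $h$ has degree one. The integer $c$ divides $d$ and $e$, so $c=1$ and
\begin{equation}\label{cartesian}
N(g_1)=N\sigma(N)=\sigma(N)(g).
\end{equation}
Thus $N\cdot K\langle g\rangle$ is $\sigma$-stable. If $G$ is semiabelian, Lemma \ref{semiabcover} finishes the proof.

Let $G_u$ and $F_u$ be the maximal connected unipotent subgroups of $G$ and $F$, and assume that $G_u\neq0$. Then $(G_u,F_u)$ is a modular group correspondence. In characteristic zero $F_u$ is the graph of a linear isomorphism. So $(G_u,F_u)^\sharp$ is a non-zero vector space over the fixed field, contradicting modularity. This proves (1).

In case (2), $(G,F)^\sharp$ has rank one. Its infinite definable subgroups therefore have finite index and are Zariski dense. So $G=G_u$, and $d$ and $e$ are powers of the characteristic. Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we have $d=1<e$, and $F$ is the graph of a definable isogeny $\phi$.

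Let $T_n$ be the kernel of $\phi^{\sigma^{n-1}}\circ\dots\circ\phi$, of order $e^n$. Let $G'$ be the identity component of the Zariski closure of $\bigcup_nT_n$. Since $\phi(T_{n+1})=T_n^\sigma$, we have $\phi(G')=G'^\sigma$. So $G'$ meets $(G,F)^\sharp$ in an infinite subgroup, and $G'=G$.

By \eqref{cartesian} and induction, $N=\sigma^n(N)(g)$. Moreover $\sigma^n(N)\cap K(g)=K(g_n)$, by Proposition \ref{key}(1). Hence every element of $\Gal(K(g)/K(g_n))=T_n$ extends to an automorphism of $N$. Now apply Lemma \ref{lifts}.
\end{proof}

\begin{cor}\label{coprimecurves}
In any characteristic, let $A$ be a curve and let $(A,B)$ have coprime degrees. Then some, equivalently every, non-algebraic type in $(A,B)^\sharp$ is grouplike if and only if $de>1$ and $(A,B)$ is birational to a Latt\`es correspondence. This condition is definable in families.
\end{cor}

\begin{proof}
By Lemma \ref{growth} and Corollary \ref{fieldlike}, the types are fieldlike exactly when $de=1$. So the equivalence follows from Theorems \ref{main} and \ref{birational}.

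For definability we bound the data. Twisting $G$ by a power of $\Phi$, we make $h$ birational in the ordinary sense. As $\Gamma$ contains no translations, $|\Gamma|\leq24$ unless $G=\ga$. In that case $\Gamma$ embeds in $K^\times$, and $\Gamma$ or $\Gamma^\sigma$ acts freely on the non-zero points of the kernel of each projection of $F$. So $|\Gamma|<\max(d,e)$. Finally, $F$ is a component of the preimage of $B$, of degrees $(d,e)$. Thus all the data range over finitely many constructible families.
\end{proof}

\subsection{A cover that cannot be removed.}

The condition $de>1$ in Theorem \ref{birational}(2) is needed. The idea of using an Artin--Schreier cover attached to a bilinear form comes from the unstable modular groups of \cite[\S6]{CH}.

\begin{example}\label{henon}
In characteristic $p$, let $R:=\Fp[\Phi^{\pm1}]$ and $\beta:=\Phi^2+\Phi-\Phi^{-1}-\Phi^{-2}$. Let $\phi\in\mathrm{GL}_2(R)$ be the bijection $(x,y)\mapsto(y,x+\beta(y))$ of $\ga^2$. With
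\[s(y):=y^{1+1/p}+(\Phi+1)(y^{1+1/p^2})\]
we have $y\cdot\beta(y)=s(y)^p-s(y)$. So $f(x,y,z):=(\phi(x,y),z+s(y))$ is a bijection of the surface $A$ given by $z^p-z=xy$. \emph{The very dense types of $\sigma(a)=f(a)$ are minimal and grouplike, but this equation is not birational to a Latt\`es correspondence.}
\end{example}

\begin{proof}
The characteristic polynomial $X^2-\beta X-1$ of $\phi$ is irreducible over $\Fp(\Phi)$. Indeed, a root would be a unit of $R$, and $\beta$ would have at most two terms. If an eigenvalue satisfied $\xi^k=\Phi^j$ with $k\geq1$, then both would. Their product gives $j=0$, making $\beta$ algebraic over $\Fp$. So every matrix $\phi^k-\Phi^j$ with $k\geq1$ is non-singular.

We claim that no irreducible plane curve $Y$ over an algebraically closed field $E$ has $\deg\phi^n(Y)$ bounded for infinitely many $n$. Suppose it does, and let $v$ be its generic point. Choose $j_n$ so that $w_n:=\Phi^{j_n}\phi^n(v)$ generates the ordinary function field of $Y$. The coordinates of $w_n$ have degree at most $\deg\phi^n(Y)$, and their poles lie at infinity. So, for infinitely many $n$, they lie in one Riemann--Roch space $L(D)$, with $D$ effective.

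If $p^k>\deg D$, comparing pole orders shows that $\Fp$-independent elements of $L(D)/E$ are independent over $\Fp[\Phi^{\pm k}]$. Hence $L(D)/E$ has finite intersection with the $R$-submodule of $E(v)/E$ generated by the coordinates of $v$. So two of the $w_n$ agree modulo constants. Since $E(v)/E$ is a torsion-free $R$-module, this contradicts the non-singularity above. The claim is proved.

Let $H$ be the group defined by $\sigma(v)=\phi(v)$. Let $v\in H$, and let $E\supset K$ be algebraically closed and $\sigma$-stable. The locus of $v$ over $E$ is not a curve $Y$, as then $\phi^n(Y)=Y^{\sigma^n}$. So $H$ is minimal. If it were not modular, then for some such $E$ and generic $v$ there would be a non-constant $u\in E(v)$ in a fixed field $\sigma^r(u)=\Phi^j(u)$ (see \cite[\S1]{descent}). Then $\phi^{rn}$ would send fibers of $u$ to fibers of $u^{\sigma^{rn}}$, which contradicts the claim. So $H$ is modular, and the very dense types of $\sigma(a)=f(a)$ are minimal and grouplike.

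Suppose the equation is birational to $(G/\Gamma,F/\Gamma)$. Let $g\in(G,F)^\sharp$ be very dense, and let $(x,y,z)$ correspond to $\pi(g)$. Lemma \ref{coset}, applied to $H\times(G,F)^\sharp$, gives $g\sim(x,y)$. So $K(x,y,z)/K(x,y)$ is given by an isogeny, and the translation $x\mapsto x+1$ extends to it. Then $w^p-w=y$ has a root in $K(x,y,z)$. This is impossible, because $y$ and $xy$ define independent Artin--Schreier extensions.
\end{proof}

\section{Definability for curves.}\label{curvesec}

\textbf{Until Example \ref{notdef}, the characteristic is zero and $(A,B)$ is a prime correspondence on a curve with $d\geq e$. ``Bounded'' means bounded in terms of $d$, $e$ and the genus of $B$.} We identify function fields with their smooth projective curves.

A finite extension of $K(a)$ is \emph{bounded} if its degree and its number of branch points are bounded. Its genus is then bounded too. By the Riemann--Hurwitz formula, $K(a_0,a_1)$ is bounded. Boundedness passes to subextensions, to Galois closures and to composita of two fields, and from $M$ to $\sigma(M)(a)$. So if $M$ and $n$ are bounded, so is $M\sigma(M)\cdots\sigma^n(M)$.

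\subsection{A bound from differential forms.}

The next lemma serves both the grouplike and the fieldlike case. Its first step, taking ratios of invariant forms, is familiar from \cite{HI} and \cite{Kr}.

\begin{lem}\label{hodge}
Let $G$ be $\gm$ or an elliptic curve, and let $g\in G$ be a group point with $\sigma(g)\sim g$. Let $N$ be a bounded extension of $K(a)$, with curve $C$. Suppose that
\begin{enumerate}
\item $N\cap\Omega_g=K(g)$;
\item every $\sigma$-stable function field in $N$ lies in $K(g)$;
\item the set $S$ of points at which the rational map $g:C\to G$ is undefined has bounded size.
\end{enumerate}
Then $[N:K(g)]$ is bounded.
\end{lem}

\begin{proof}
The automorphism $\sigma$ acts semilinearly on the differentials of $\Omega$ over $K$. Let $\omega$ be the pullback under $g$ of a non-zero invariant differential. Then $\sigma(\omega)\in K\omega$. Let $W_0$ be the space of differentials on $C$ with at most simple poles, all in $S$. Put $W_{n+1}:=W_n\cap\sigma(W_n)$. All these spaces contain $\omega$, and $\sigma(W_n)=W_n$ for some $n\leq\dim W_0$. This $n$ is bounded.

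If $\dim W_n\geq2$, the ratios of elements of $W_n$ generate a $\sigma$-stable function field in $N$. By (2), $K(g)$ then contains a non-constant function of degree at most $2\genus(C)-2+|S|$ on $C$, and we are done.

Assume now that $W_n=K\omega$. Let $D$ be the curve of $N\sigma(N)\cdots\sigma^n(N)$, with its maps $\pi_j:D\to C^{\sigma^j}$. Let $C_j^\circ:=C^{\sigma^j}\setminus S^{\sigma^j}$. All the $C_j^\circ$ have the same preimage $D^\circ$, the complement of the poles of $\omega$. From here on we use only this finite diagram of curves and the maps $g_j$, so we may take the ground field to be $\CC$. Consider
\[Q:=\bigcap_{j=0}^n\pi_j^*H^1(C_j^\circ,\QQ)\ \subset\ H^1(D^\circ,\QQ).\]
The maps $\pi_j^*$ are injective, and $Q$ is a mixed Hodge substructure. The first step of the Hodge filtration on $H^1(C_j^\circ,\CC)$ is the space of differentials with at most simple poles in $S^{\sigma^j}$. Morphisms are strict for this filtration \cite{Del}, so its first step on $Q$ is $\CC\omega$.

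Since $g_j\sim g$, the space $Q$ contains $Q':=\pi_0^*g^*H^1(G,\QQ)$. The quotient $Q/Q'$ has no component of type $(1,0)$ or $(1,1)$, and by symmetry none of type $(0,1)$. So $Q=Q'$. By (1), $g$ factors through no non-trivial isogeny, so it is surjective on integral first homology. Therefore
\[g^*H^1(G,\ZZ)=\{x\in H^1(C_0^\circ,\ZZ):\pi_0^*x\in Q\}.\]
This lattice determines $\deg g=[N:K(g)]$. If $G$ is elliptic, the degree is the absolute value of the cup product of a basis. If $G=\gm$, it is half the sum of the absolute values of a generator on small loops around the points of $S$.

The genera, degrees and numbers of marked points in the diagram $(\pi_j)_{j\leq n}$ are bounded. So the diagram belongs to one of finitely many algebraic families. After stratifying, these are families of smooth curves with disjoint marked points over connected bases. The cohomology groups then form local systems, compatibly with the $\pi_j^*$, the cup products and the loops. So the number just computed is constant on each base.
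\end{proof}

\subsection{The grouplike case.}

\begin{prop}\label{groupbound}
If the type of $a$ is grouplike, then the map $h$ of Proposition \ref{key} has bounded degree.
\end{prop}

\begin{proof}
The type is not fieldlike, so $\Omega$ contains no $\sigma$-stable function field other than $K$. In particular $G\neq\ga$, since $\ga$ has no isogenies of degree greater than one. Conditions (1) and (2) of Lemma \ref{hodge} hold. It remains to bound $N$ and $S$.

We claim that $N$ lies in the Galois closure $\tilde N$ of $K(a_0,a_4)$ over $K(a_0)$, which is bounded. Let $\tau\in\Gal(\Omega/\tilde N)$. Since $\tau\in U_4$, we have $\tau(g_4)=\gamma(g_4)$ for some $\gamma\in\Gamma^{\sigma^4}$. Let $u\in U\cap\Tr$, say $u(g_4)=g_4+t$. The commutator $\tau^{-1}u^{-1}\tau u$ lies in $\Tr$ and fixes $\tilde N$. So it lies in $U_4\cap\Tr$ and fixes $g_4$. This says that
\[\gamma(g_4)+t=\gamma(g_4+t),\]
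that is, the linear part of $\gamma$ fixes $t$.

The number of $t$ that occur is $[N(g_4):N]=[K(g,g_4):K(g)]$. It is at least $5$, by Lemma \ref{growth} applied to $(G,F)$. A non-trivial group automorphism of $\gm$ or of an elliptic curve fixes at most four points. So $\gamma$ is a translation, $\tau\in\Tr$, and $\tau$ fixes $N$. This proves the claim.

If $G$ is elliptic, $S$ is empty. If $G=\gm$, the degrees of $(G,F)$ are coprime and not both $1$, so $d\neq e$. The sets $S$ and $S^\sigma$ have the same preimage in the bounded curve $N\sigma(N)$. By Riemann--Hurwitz and Proposition \ref{key}(4), its size differs by a bounded amount from both $d|S|$ and $e|S|$. So $|S|$ is bounded.
\end{proof}

\subsection{The fieldlike case.}

Here we show that a cover of very large degree would ramify almost like a Galois cover. This principle is used for fiber products of small genus in \cite{Pak} and \cite{NZ}. We obtain it by averaging along paths.

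\begin{prop}\label{fieldbound}
If the type of $a$ is fieldlike, then the largest $\sigma$-stable subfield $Z$ of $K(a)$ has bounded index.
\end{prop}

\begin{proof}
Let $m:=[K(a):Z]$ and $\rho:=1+1/d$. By Lemma \ref{growth}, $d=e$ and $\rho^{k_0}\leq m=\delta_{k_0}\leq d^{k_0}$. Suppose there is a sequence of examples with the same $d$ and $\genus(B)$, and with $m\to\infty$. Then $k_0\to\infty$ and $k_0/m\to0$.

Let $h:A\to Z$ be the map of curves, and let $\nu(P)$ be its ramification index at $P$. For a point $z$ of $Z$ put $\mu(z):=|h^{-1}(z)|/m$. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\sum_z(1-\mu(z))=2-2\genus(Z)+\frac{2\genus(A)-2}{m}.
\end{equation}
Let $b$ be the number of points of $B$ at which one of the two projections ramifies. It is bounded. Note that $\sigma$ permutes the points of $Z$, viewed as places.

\emph{Step 1: averaging.} Fix $z$, and an inertia group $I\subset\Gal(\Omega/Z)$ above it. Let $\Lambda_j$ be the set of the $m$ conjugates of $a_j$ over $Z$. Each element of $\Lambda_j$ has its $d$ successors in $\Lambda_{j+1}$ and its $d$ predecessors in $\Lambda_{j-1}$. The $I$-orbits on $\Lambda_j$ correspond to the points of $A^{\sigma^j}$ above $z$, and their lengths are the ramification indices. Put $w(x):=1/|Ix|$. The mean of $w$ on $\Lambda_j$ is $\mu(\sigma^{-j}z)$.

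Let $\mathsf P$ be the operator that averages a function over successors, and put $\Delta:=\mathsf Pw-w$. If $y$ is a successor of $x\in\Lambda_j$, then $w(y)\leq d\,w(x)$. Moreover $w(y)=w(x)$, unless $(x,y)$ represents one of the $b$ ramified points of $B^{\sigma^j}$. So $|\Delta|\leq d\,w$, and $\Delta$ vanishes outside at most $b$ orbits in $\Lambda_j$. Hence $\sum_{\Lambda_j}|\Delta|\leq bd$. Taking means gives
\begin{equation}\label{shift}
|\mu(\sigma^{-1}z)-\mu(z)|\leq bd/m .
\end{equation}

Let $x\in\Lambda_0$. By Lemma \ref{prime}(2), the operator $\mathsf P^i$ at $x$ averages uniformly over a subset of $\Lambda_i$ of size $\delta_i$. So $|\mathsf P^i\Delta(x)|\leq bd\rho^{-i}$ for $i\leq k_0$, and $\mathsf P^{k_0}w(x)=\mu(\sigma^{-k_0}z)$. For $k\leq k_0$ we obtain
\[|\mathsf P^kw(x)-\mu(z)|\leq bd\sum_{i\geq k}\rho^{-i}+\frac{bdk_0}{m}.\]
Given $\epsilon>0$, fix $k$ so that the right side is eventually less than $\epsilon$. We always have $\mathsf P^kw(x)\leq d^kw(x)$. We have $\mathsf P^kw(x)=w(x)$ unless a path of length $k$ from $x$ meets a ramified point. This excludes at most $b(1+d+\dots+d^{k-1})$ points of $A$, for all $z$ together. So, far along the sequence:
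\begin{itemize}
\item[(a)] $|1/\nu(P)-\mu(h(P))|<\epsilon$ outside a set of points $P$ whose size is bounded in terms of $\epsilon$;
\item[(b)] $d^k/\nu(P)>\mu(h(P))-\epsilon$ for all $P$.
\end{itemize}

\emph{Step 2: $Z$ is a quotient of a group.} Take $\epsilon=1/4$. Each branch point $z$ of $h$ lies below an exception to (a) or has $\mu(z)<3/4$. By \eqref{RH}, the number of branch points is bounded. Passing to a subsequence, we may assume that $\genus(Z)$ is constant, that the branch points are $z_1,\dots,z_s$ with $s$ constant, and that each $\mu(z_i)$ converges.

If the limit is zero, put $r_i:=\infty$. Otherwise the number of points above $z_i$ tends to infinity, and (a) shows that the limit is $1/r_i$ for an integer $r_i\geq1$. Now apply (a) and (b) with one small $\epsilon$. When $r_i<\infty$, all but boundedly many points above $z_i$ have $\nu=r_i$, and the others have bounded $\nu$.

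By \eqref{RH}, $\sum(1-1/r_i)=2-2\genus(Z)$. So either $Z$ has genus one and every $r_i=1$, or $Z$ has genus zero and the $r_i>1$ form one of the lists
\[(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,\infty),\quad(\infty,\infty).\]
In each case, $Z$ minus the points with $r_i=\infty$ is a quotient $G/\Gamma$. Here $G$ is an elliptic curve or $\gm$, and $\Gamma$ is a group of group automorphisms, of order dividing $12$. The cover has index $r_i$ above $z_i$ when $r_i<\infty$, and is unramified elsewhere. Write it as $K(g)/Z$ inside $\Omega$, and let $\omega$ be an invariant differential on $G$.

Then $\omega^{\otimes12}$ descends to $Z$, with divisor $-12\sum(1-1/r_i)z_i$. By \eqref{shift}, $\sigma$ eventually preserves this divisor. Hence $\sigma(\omega)\in K\omega$. Since $K(g)=Z(\omega/\mathrm{d}u)$ for every non-constant $u\in Z$, the field $K(g)$ is $\sigma$-stable. The resulting birational map $G\to G^\sigma$ respects invariant differentials, so it is affine. Thus $\sigma(g)\sim g$.

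\emph{Step 3: applying Lemma \ref{hodge} to $N:=K(a,g)$.} By Abhyankar's lemma, $N/K(a)$ is branched only at points $P$ above some $z_i$ with $\nu(P)\neq r_i<\infty$. So $N$ is bounded. On $A$, the form $\omega^{\otimes12}$ has order $12(\nu(P)/r_i-1)$ at a point $P$ above $z_i$, and order zero elsewhere. Its degree is bounded, and so is the contribution of the $z_i$ with $r_i<\infty$. Hence only boundedly many points lie above the other $z_i$. This is condition (3).

Let $L:=K\langle a\rangle$. A $\sigma$-stable function field in $L$ lies in both $K(a_j:j\geq0)$ and $K(a_j:j\leq0)$. By Lemma \ref{prime} it lies in $K(a)$, and hence in $Z$. In particular $L\cap K(g)=Z$, so $\Gal(L(g)/L)=\Gamma$ and $[N:K(g)]=m$.

Let $M\subset L(g)$ be a $\sigma$-stable function field. Let $M'$ be the compositum of $K(g)$ and the $\Gamma$-conjugates of $M$. It is $\sigma$-stable, so $M'^\Gamma=M'\cap L=Z$. Hence $M'=K(g)$. This gives condition (2).

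Finally, $\Omega_g$ is the union of the function fields $K(g/n)$ generated by the $n$th division points of $g$. Each is $\sigma$-stable, being the largest extension of $K(g)$ in $\Omega_g$ of exponent dividing $n$. By the previous paragraph, $K(g/n)\cap L(g)=K(g)$. This gives condition (1). So $m$ is bounded by Lemma \ref{hodge}, a contradiction.
\end{proof}

\subsection{The definability theorem.}

\begin{thm}\label{definable}
For every $n$ there is $n'$ with the following property. Let $(A,B)$ be a prime correspondence on a curve in characteristic zero, with $d,e,\genus(B)\leq n$. Then all non-algebraic types in $(A,B)^\sharp$ fall in the same case of the trichotomy. They are
\begin{itemize}
\item fieldlike if and only if $(A,B)$ has a map of degree at most $n'$ to a correspondence of degrees $(1,1)$;
\item grouplike if and only if $(A,B)$ has a map of degree at most $n'$ to a modular Latt\`es correspondence.
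\end{itemize}
Consequently, for every definable family $(A_t,B_t)$ of correspondences on curves, there are three formulas in $t$ which, whenever $(A_t,B_t)$ is prime, express that it is fieldlike, grouplike and trivial, respectively.
\end{thm}

\begin{proof}
On a curve, the non-algebraic types are the very dense ones, and they are minimal. Uniformity and the two equivalences follow from Corollary \ref{fieldlike}, Theorem \ref{main}, and Propositions \ref{groupbound} and \ref{fieldbound}.

In a definable family, $d$, $e$ and the genus are bounded. Curves of bounded genus, and maps of bounded degree between them, range over finitely many constructible families. So the first condition is expressed by a formula $\varphi(t)$.

Likewise, there is a formula $\psi(t)$ asserting the existence of the following: a one-dimensional group correspondence $(G,F)$ with degrees at most $n$; a group $\Gamma$ of at most six affine automorphisms of $G$; and a map of degree at most $n'$ from $(A_t,B_t)$ to the image of $(G,F)$ on $G/\Gamma$. Prime grouplike members satisfy $\psi$, by Propositions \ref{key} and \ref{groupbound}. Conversely, $\psi$ makes every very dense type interalgebraic with a generic of a group, as in the proof of Theorem \ref{main}. The three formulas are therefore $\varphi$, $\psi\wedge\neg\varphi$ and $\neg\psi\wedge\neg\varphi$.
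\end{proof}

The restriction on the characteristic cannot be dropped.

\begin{example}\label{notdef}
In characteristic $p$, consider the family of group correspondences $(\ga,B)$ in which both projections of $B$ are separable of degree $p$. \emph{No formula separates its prime grouplike members from its prime fieldlike members.}
\end{example}

\begin{proof}
Choose $t\in K$ with the $t_j$ linearly independent over $\Fp$. Choose $z\notin K$ with $\sigma(z)=z$, and $u$ with $u^p-u=tz$. The $u_j$ generate linearly disjoint extensions of $K(z)$ of degree $p$.

For $n\geq1$ let $a:=(z,u_0,\dots,u_{n-1})$. Its locus is a connected one-dimensional unipotent group, so it is isomorphic to $\ga$. The locus of $(a,\sigma(a))$ thus gives a member of the family. This member is prime and fieldlike, and $\delta_k=p^k$ for $k\leq n$. So, for $k\leq n$, the composite of $B,\dots,B^{\sigma^{k-1}}$ is irreducible and of degree $p^k$ over its source.

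For each $k$, this last condition is first-order in the coefficients of $B$. By compactness, a formula true of all prime fieldlike members is also true of a member that satisfies the condition for every $k$. Such a member is prime by Lemma \ref{prime}, and not fieldlike by Corollary \ref{fieldlike}. Being a group correspondence, it is grouplike.
\end{proof}

\end{document}
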